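\documentclass{amsart}
\usepackage[all]{xy}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbW}{\mathbb{W}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\Fr}{\mathbb{F}\mathbf{r}}
\newcommand{\Mod}{\mathbb{M}\mathbf{od}}
\newcommand{\Dist}{\mathbb{D}\mathbf{ist}}
\newcommand{\St}{\mathtt{St}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\ten}{\otimes}
\newcommand{\iso}{\cong}
\newcommand{\hto}{\nrightarrow}
\newcommand{\op}{^{\mathit{op}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\inn}{_{\mathrm{in}}}
\newcommand{\out}{_{\mathrm{out}}}
\newcommand{\lad}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
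\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\title{Monoidal fibrations and the states of a framed bicategory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shulman constructed a framed bicategory from a monoidal bifibration over a cartesian or cocartesian base, under certain sufficient conditions. We remove the hypothesis on the base and find the exact condition. A symmetric monoidal bifibration over an arbitrary base is the fibration of 1-cells out of the unit in some symmetric monoidal framed bicategory if and only if restriction in one tensor factor commutes with extension in the other. Our construction recovers Shulman's, and it also produces bimodules over noncommutative rings and enriched distributors.

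For a cartesian base, we then determine exactly when Shulman's composition formula defines a double category. In particular the weak Beck--Chevalley condition is not enough, which answers a question of his.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A bimodule can be looked at in two ways. An $(A,B)$-bimodule is a module over the single ring $A\op\ten B$, and it is also a way of turning $A$-modules into $B$-modules. Much the same is true of spans, distributors and parametrized spectra.

The first point of view belongs to a \emph{monoidal fibration}, which records modules, their base change and their external products. The second belongs to a \emph{framed bicategory}, which also records how to compose. To pass from the second structure to the first, we keep only the 1-cells out of the unit object, which we call \emph{states}. This paper is about the passage back.

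Shulman \cite[Theorem~14.2]{Sh} showed how to make that passage for a monoidal bifibration $\Phi\colon\sA\to\sB$ over a cartesian base. His framed bicategory $\Fr(\Phi)$ has the objects over $A\times B$ as its 1-cells $A\hto B$, with
\begin{equation}\label{eq:fr}
M\odot N=(\pi_B)_!\Delta_B^*(M\ten N),\qquad U_A=(\Delta_A)_!\pi_A^*I.
\end{equation}
He assumes that $\Phi$ is either strongly Beck--Chevalley, or weakly Beck--Chevalley and internally closed. There is a dual theorem for cocartesian bases. This leaves three problems.
\begin{enumerate}
\item The restriction on the base excludes modules over noncommutative rings, and presheaves on enriched categories.
\item The hypotheses are sufficient, but are not shown to be necessary.
\item Shulman asks in \cite[\S17]{Sh} whether the weak Beck--Chevalley condition suffices by itself, and suspects that it does not.
\end{enumerate}
Later refinements \cite{PS,Lawler,Nasu} keep the cartesian base. Nasu's gives a necessary and sufficient condition, but only when the fibers are cartesian as well.

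Our main result, Theorem~\ref{thm:main}, is that a symmetric monoidal bifibration over \emph{any} base is the fibration of states of a symmetric monoidal framed bicategory if and only if
\[(1\ten g)_!(f\ten1)^*\longrightarrow(f\ten1)^*(1\ten g)_!\]
is invertible for all $f$ and $g$. Necessity was already observed by Shulman; the content is the converse. Since the base has no diagonals and its objects need not have duals, we cannot use~\eqref{eq:fr}. We instead take the 1-cells to be the operations on modules that can be written using external products and base change. Theorem~\ref{thm:recover} shows that the resulting framed bicategory $\bbK(\Phi)$ is the expected one in the standard examples, including $\Fr(\Phi)$.

Over a cartesian base one can also ask when~\eqref{eq:fr} itself works. Theorem~\ref{thm:cart} answers this for arbitrary monoidal fibers, symmetric or not, and even allows the units and constraints to be chosen freely. Two examples then confirm Shulman's suspicion. The second is a weakly Beck--Chevalley bifibration for which no choice of composition works.

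We review base change in \S\ref{sec:review}, state the general theorems and give examples in \S\ref{sec:main}, and treat cartesian bases in \S\ref{sec:cart}. The construction of $\bbK(\Phi)$ occupies \S\S\ref{sec:words}--\ref{sec:grids}, and the general theorems are proved in \S\ref{sec:proofs}. An appendix discusses related work. We do not address the 2-functoriality of $\bbK$, and Theorem~\ref{thm:recover} is asserted only as an equivalence of framed bicategories.

\section{Review of base change}\label{sec:review}

We follow the terminology of \cite{Sh}. Double categories are weak in the horizontal direction, $\odot$ is written in diagrammatic order, $L$ and $R$ denote the left and right frames, and $\calD(A,B)$ is the category of 1-cells $A\hto B$ and globular 2-cells in $\bbD$. A \textbf{monoidal bifibration} is a strict monoidal functor $\Phi\colon\sA\to\sB$ which is a fibration and an opfibration, and for which $\ten$ preserves cartesian and opcartesian arrows. We write $I$ for monoidal units and $\fs$ for symmetries. Large categories are regarded as small in a larger universe.

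Consider a commuting square in $\sA$ lying over one in $\sB$:
\[
\xymatrix{M'\ar[r]^\phi\ar[d]_\chi&M\ar[d]^\xi\\ M'''\ar[r]_\psi&M''}
\qquad\qquad
\xymatrix{A\ar[r]^h\ar[d]_k&B\ar[d]^g\\ C\ar[r]_f&D.}
\]
The square in $\sB$ satisfies the \textbf{Beck--Chevalley condition}, or is \textbf{BC}, if the canonical map $k_!h^*\to f^*g_!$ is invertible. When $\phi$ is cartesian and $\xi$ is opcartesian, the component of this map at $M$ factors as $k_!M'\to M'''\to f^*M''$; see \cite[\S16]{Sh}. Thus over a BC square,
\begin{equation}\label{eq:bc}
\text{$\chi$ is opcartesian if and only if $\psi$ is cartesian.}
\end{equation}
Conversely, the square is BC if every $M$ admits such a lift with $\phi,\psi$ cartesian and $\chi,\xi$ opcartesian. Over a cartesian base, $\Phi$ is \textbf{weakly BC} if every pullback square in which $f$ or $g$ is a product projection is BC.

A double category $\bbD$ is a \textbf{framed bicategory} if $(L,R)$ is a fibration. By \cite[Theorem~4.1]{Sh}, this is equivalent to its being an opfibration, and also to the existence of \textbf{base change objects} ${}_fB\colon A\hto B$ and $B_f\colon B\hto A$ for every $f\colon A\to B$. The first comes with 2-cells $p_f\colon{}_fB\Rightarrow U_B$ and $q_f\colon U_A\Rightarrow{}_fB$, with frames $(f,1)$ and $(1,f)$, such that $p_fq_f=U_f$ and $q_f\odot p_f=1$ up to unit constraints. The second comes with the mirror image of these data. The proof of that theorem shows that every $p_f\odot1_N$ is cartesian and every $1_M\odot q_f$ is opcartesian, with mirror statements for $B_f$.

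We also use two facts from \cite[\S\S6--7]{Sh}. Strong framed functors preserve cartesian and opcartesian 2-cells. A strong framed functor is a framed equivalence if it is an equivalence on vertical categories and on each $\calD(A,B)$.

\begin{lem}\label{lem:framed}
Let $\bbD$ be a framed bicategory.
\begin{enumerate}
\item The squares in $\bbD_0\times\bbD_0$ formed by $(f,1)$ and $(1,g)$ are BC for $(L,R)$.
\item If $\alpha$ is opcartesian with frames $(1,f)$ and $\beta$ is cartesian with frames $(f,1)$, then $\alpha\odot\beta$ is invertible.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), let $f\colon A\to B$, $M\colon B\hto C$ and $g\colon C\to D$. The four 1-cells $H\odot M\odot K$, with $H\in\{{}_fB,U_B\}$ and $K\in\{U_C,{}_gD\}$, are joined by $p_f$ and $q_g$ into a lift of the required kind. For (ii), we may assume that $\alpha=1\odot q_f$ and $\beta=p_f\odot1$, and then use $q_f\odot p_f=1$.
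\end{proof}

\section{From arbitrary bases to framed bicategories}\label{sec:main}

\begin{defn}
Let $\bbD$ be a symmetric monoidal framed bicategory. A \textbf{state} over $A$ is a 1-cell $I\hto A$. The \textbf{fibration of states} $\St(\bbD)$ is the restriction of $R$ to the category of states and 2-cells with left frame $1_I$.
\end{defn}

The product of two states is their product in $\bbD$, restricted along $I\iso I\ten I$. Since $\ten$ is a strong framed functor, $\St(\bbD)$ is a symmetric monoidal bifibration over $\bbD_0$.

\begin{defn}
A bifibration over a symmetric monoidal category is \textbf{externally BC} if for all $f\colon A\to B$ and $g\colon C\to D$ the following square is BC:
\[\xymatrix{A\ten C\ar[r]^{f\ten1}\ar[d]_{1\ten g}&B\ten C\ar[d]^{1\ten g}\\ A\ten D\ar[r]_{f\ten1}&B\ten D.}\]
\end{defn}

By symmetry, the transposed squares are then BC as well. Over a cartesian base, taking $B$ or $D$ to be terminal shows that externally BC implies weakly BC.

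\begin{thm}\label{thm:main}
The following are equivalent for a symmetric monoidal bifibration $\Phi\colon\sA\to\sB$.
\begin{enumerate}
\item $\Phi$ is externally BC.
\item $\Phi$ is equivalent, as a symmetric monoidal bifibration, to $\St(\bbD)$ for some symmetric monoidal framed bicategory $\bbD$.
\end{enumerate}
When they hold, we may take $\bbD$ to be the framed bicategory $\bbK(\Phi)$ of \S\ref{sec:words}.
\end{thm}

To identify $\bbK(\Phi)$ in examples we use duality of objects. A \textbf{dual} of an object $A$ in a symmetric monoidal double category is an object $A^*$ with 1-cells $\eta\colon I\hto A^*\ten A$ and $\ep\colon A\ten A^*\hto I$ for which there exist globular isomorphisms
\begin{equation}\label{eq:tri}
(U_A\ten\eta)\odot(\ep\ten U_A)\iso U_A,\qquad
(\eta\ten U_{A^*})\odot(U_{A^*}\ten\ep)\iso U_{A^*}.
\end{equation}
The usual calculation with the interchange isomorphism then shows that
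\begin{equation}\label{eq:name}
\calD(A,B)\longrightarrow\calD(I,A^*\ten B),\qquad H\longmapsto\eta\odot(U_{A^*}\ten H)
\end{equation}
is an equivalence, with inverse $K\mapsto(U_A\ten K)\odot(\ep\ten U_B)$.

\begin{thm}\label{thm:recover}
Let $\bbD$ be a symmetric monoidal framed bicategory. Suppose that every object has a dual for which $\ep$ is isomorphic to a finite composite of base change objects. Then there is a framed equivalence $\bbD\simeq\bbK(\St(\bbD))$.
\end{thm}

In this situation the 1-cells $A\hto B$ are the states over $A^*\ten B$. To compose two of them, we form their external product and apply, in the middle two factors, the base changes that make up $\ep$. Formula~\eqref{eq:fr} is the simplest instance.

\begin{eg}
Let $\Phi$ be a symmetric monoidal bifibration over a cartesian base, satisfying Shulman's hypotheses or the weaker ones of Theorem~\ref{thm:cart}. Then $\St(\Fr(\Phi))\simeq\Phi$. Take $A^*=A$, let $\eta$ be $U_A$ regarded as a state, and let $\ep=(A\times A)_\Delta\odot{}_\pi1$. Composing with $\ep$ is restriction along $\Delta$ followed by extension along $\pi$. Hence the first composite in~\eqref{eq:tri} is $U_A\odot U_A\iso U_A$, and so is the second because $\fs^*U_A\iso U_A$. Therefore $\bbK(\Phi)\simeq\Fr(\Phi)$. Interchanging restriction and extension gives the same conclusion for Shulman's cocartesian construction.
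\end{eg}

\begin{eg}
The states of the framed bicategory $\Mod$ of rings and bimodules are the right modules. The dual of $A$ is $A\op$, with $\eta$ and $\ep$ both given by $A$. Let $F$ be the free ring on symbols $t_a$ for $a\in A$, and define
\[A\ten A\op\xleftarrow{\ d\ }F\xrightarrow{\ e\ }\bbZ,\qquad d(t_a)=a\ten1-1\ten a,\quad e(t_a)=0.\]
The elements $d(t_a)$ generate the kernel of the multiplication $A\ten A\op\to A$ as a left ideal. Thus $\ep\iso(A\ten A\op)\ten_F\bbZ=(A\ten A\op)_d\odot{}_e\bbZ$. So $\Mod$, which Shulman notes is out of reach of $\Fr$, is obtained by applying $\bbK$ to the fibration of modules over rings.
\end{eg}

\begin{eg}\label{eg:dist}
Let $\sV$ be a complete and cocomplete closed symmetric monoidal category. The states of $\Dist(\sV)$ are presheaves, and the dual of $A$ is $A\op$ \cite{DS}. Any distributor $H\colon A\hto B$ has a collage $C$, with full inclusions $i\colon A\to C$ and $j\colon B\to C$, such that $C(jb,ia)=H(b,a)$ and $C(ia,jb)$ is initial. Then $H\iso{}_iC\odot C_j$. This applies to $\ep$, so $\Dist(\sV)$ is obtained by applying $\bbK$ to the fibration of presheaves over small $\sV$-categories.
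\end{eg}

\section{Cartesian bases}\label{sec:cart}

In this section $\Phi$ is a monoidal bifibration over a cartesian base, not assumed symmetric. The fibers have an internal product $P\boxtimes Q=\Delta^*(P\ten Q)$. It extends to pairs of arrows lying over the same arrow of $\sB$, preserves cartesian arrows, and is associative naturally in such arrows.

We say that $\Phi$ satisfies the \textbf{projection formulas} if $\phi\boxtimes\psi$ and $\psi\boxtimes\phi$ are opcartesian whenever $\phi$ is opcartesian and $\psi$ is cartesian over the same arrow $f$. Equivalently, the canonical maps
\[f_!(P\boxtimes f^*Q)\to f_!P\boxtimes Q,\qquad f_!(f^*Q\boxtimes P)\to Q\boxtimes f_!P\]
are invertible.

Some of the data of $\Fr(\Phi)$ make sense with no hypothesis. These are the vertical category $\sB$, the bifibration $(L,R)$ obtained by pulling $\Phi$ back along $\times\colon\sB\times\sB\to\sB$, and the functor $\odot$ of~\eqref{eq:fr}.

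\begin{thm}\label{thm:cart}
The following are equivalent.
\begin{enumerate}
\item These data extend to a double category, for some choice of units and constraints.
\item $\Phi$ is weakly BC and satisfies the projection formulas.
\item With Shulman's units and constraints, $\Fr(\Phi)$ is a framed bicategory.
\end{enumerate}
In this case $\Phi$ is externally BC, and $\Fr(\Phi)$ is symmetric monoidal if $\Phi$ is.
\end{thm}
\begin{proof}
Assume (i). The double category is framed, since $(L,R)$ is a fibration. By Lemma~\ref{lem:framed}(i), $\Phi$ is externally BC, and hence weakly BC.

Let $\phi\colon P\to P'$ be opcartesian and $\psi\colon Q'\to Q$ cartesian over $f\colon A\to B$. Factor $\phi\boxtimes\psi$ as $\rho\chi$, with $\chi$ opcartesian and $\rho$ over $1_B$. We regard all of these as 2-cells with left frame the identity of the terminal object. Let $E\colon B\hto B$ be the unit in the given structure, and let $e\colon E'\to E$ be cartesian with frames $(f,1)$. Then
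\[(\phi\boxtimes\psi)\odot e=(\rho\odot1_E)(\chi\odot e),\]
and $\chi\odot e$ is invertible by Lemma~\ref{lem:framed}(ii).

For a 1-cell $K$ out of the terminal object we have $K\odot N\iso\pi_!(p^*K\boxtimes N)$, naturally in 2-cells, where $p$ projects onto the left frame of $N$. The associativity of $\boxtimes$ therefore identifies $(\phi\boxtimes\psi)\odot e$ with $\phi\odot(p^*\psi\boxtimes e)$. Since $p^*\psi\boxtimes e$ is cartesian with frames $(f,1)$, this 2-cell is invertible by Lemma~\ref{lem:framed}(ii) again. Hence $\rho\odot1_E$ is invertible, and so is $\rho$, because $E$ is a unit. The other projection formula is the mirror image. This proves (ii).

The implication (ii)$\Rightarrow$(iii) and the statement about symmetry are Shulman's argument; see also \cite{PS}. The proof in \cite[\S17]{Sh} uses only the weak BC condition, except in showing that the unit constraints are invertible. What is needed there, for $M\colon A\hto B$, is that the comparison
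\[M\longrightarrow\Delta_A^*(U_A\ten M)\iso p_{12}^*U_A\boxtimes p_{23}^*M\]
over $\Delta_A\times1_B$ be opcartesian, together with its mirror image. This comparison is $\phi\boxtimes\psi$, where $\phi\colon I_{A\times B}\to p_{12}^*U_A$ is opcartesian by the weak BC condition and $\psi\colon M\to p_{23}^*M$ is cartesian. So the projection formulas apply. Finally, (iii) trivially implies (i).
\end{proof}

For symmetric $\Phi$ over a cartesian base we now have
\[\text{$\Fr(\Phi)$ exists}\ \Longrightarrow\ \text{$\Phi$ is externally BC}\ \Longrightarrow\ \text{$\Phi$ is weakly BC}.\]
The next two examples show that neither implication reverses.

\begin{eg}\label{eg:posets}
Let $\sB$ be the category of finite posets, and let the fiber over $A$ be the lattice of down-sets in $A$. Here $f^*$ is inverse image, $f_!$ is the down-closure of the image, and $\ten$ is the cartesian product of subsets. This is a symmetric monoidal bifibration. Its fibers are closed and each $f^*$ has a right adjoint. It is externally BC, since both composites send a down-set $M\subseteq B\times C$ to
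\[\{(a,d): (fa,c)\in M\text{ and }d\le gc\text{ for some }c\}.\]
But let $f$ be the inclusion of $\{1\}$ in $\{0<1\}$, and take $P=\{1\}$ and $Q=\{0\}$. Then $f_!(P\cap f^*Q)$ is empty, whereas $f_!P\cap Q=\{0\}$. So~\eqref{eq:fr} does not define a double category.

Theorem~\ref{thm:main} still applies. As in Example~\ref{eg:dist}, $\bbK(\Phi)$ is equivalent to the framed bicategory of finite posets and order ideals, in which the dual of $A$ is $A\op$.
\end{eg}

\begin{eg}\label{eg:compact}
Let $\sB$ be the category of compact spaces, not necessarily Hausdorff, and let the fiber over $A$ be the lattice of closed subsets. Now $f_!$ is the closure of the image. Since the closure of a product is the product of the closures, we have a symmetric monoidal bifibration. For the same reason, extension commutes with restriction along a projection. Projections with compact fiber are closed maps, so extension along a projection is simply the image, and commutes with restriction. Thus $\Phi$ is weakly BC.

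Let $K=\mathbb{N}\cup\{\infty\}$ be the one-point compactification of $\mathbb{N}$, and let $D$ consist of two copies of $K$ glued along $\mathbb{N}$, with limit points $\infty$ and $\infty'$. Let $g\colon K\to D$ be the first inclusion, let $f\colon1\to K$ pick out $\infty$, and let $M\subseteq K\times K$ be the diagonal. Then
\[(1\times g)_!(f\times1)^*M=\{\infty\},\qquad(f\times1)^*(1\times g)_!M=\{\infty,\infty'\}.\]
So $\Phi$ is not externally BC. By Lemma~\ref{lem:framed}(i), no composition whatever makes the 1-cells and 2-cells of $\Fr(\Phi)$ into a double category. By Theorem~\ref{thm:main}, $\Phi$ is not the fibration of states of any symmetric monoidal framed bicategory.
\end{eg}

\section{Words and runs}\label{sec:words}

In this section and the next, $\Phi\colon\sA\to\sB$ is an externally BC symmetric monoidal bifibration.

We first arrange that $\sA$ and $\sB$ are strict monoidal. Replace $\sB$ by its usual strictification, whose objects are finite lists, and pull $\Phi$ back to it. Correct the tensor product upstairs by lifts of isomorphisms, so that the projection is strict monoidal. The associativity and unit constraints upstairs now lie over identities. Hence the strictification of the total category maps strictly to the base, sending a list to the product of the images of its entries. The result is a symmetric monoidal bifibration equivalent to $\Phi$.

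\begin{defn}
A \textbf{step} from $A$ to $B$ is either a \textbf{forward step} $(M,f)$, where $M\in\sA$ and $f\colon A\ten\Phi M\to B$, or a \textbf{backward step} $g^-$, where $g\colon B\to A$. A \textbf{word} $w\colon A\hto B$ is a finite, possibly empty, string of steps through objects $A=A_0,\dots,A_m=B$.

A \textbf{run} $r$ of $w$ \textbf{in context} $X\in\sB$ consists of objects $N_i$ over $X\ten A_i$ and, for the $i$th step, a \textbf{link}. This is
\begin{itemize}
\item an opcartesian arrow $N_{i-1}\ten M\to N_i$ over $1_X\ten f$, if the step is $(M,f)$;
\item a cartesian arrow $N_i\to N_{i-1}$ over $1_X\ten g$, if the step is $g^-$.
\end{itemize}
The \textbf{input} of $r$ is $r\inn=N_0$ and its \textbf{output} is $r\out=N_m$.
\end{defn}

Thus a word is a recipe built from the operations $f_!(-\ten M)$ and $g^*$, and a run carries it out without reference to a cleavage. Every object over $X\ten A$ is the input of some run. For $P\in\sA$, tensoring everything on the left with $P$ gives a run $P\ten r$ in context $\Phi P\ten X$.

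Suppose that $w$ and $w'$ have the same length, the same directions of steps, and the same objects $M$ in corresponding forward steps. A \textbf{ladder} $\theta\colon w\to w'$ is a family $\theta_i\colon A_i\to A_i'$ commuting with the arrows in the steps; on the domain of a forward step we use $\theta_{i-1}\ten1$. Given $x\colon X\to X'$, a \textbf{map of runs} $t\colon r\to r'$ over $(x,\theta)$ is a family $t_i\colon N_i\to N_i'$ over $x\ten\theta_i$ commuting with the links in the same sense. When no ladder is mentioned, $\theta$ is the identity.

\begin{lem}\label{lem:runs}
\leavevmode
\begin{enumerate}
\item Every arrow $r\inn\to r'\inn$ over $x\ten\theta_0$ extends uniquely to a map of runs $t$ over $(x,\theta)$.
\item If $\theta$ is the identity and $t\inn$ is cartesian, then every $t_i$ is cartesian. The same holds for opcartesian arrows.
\end{enumerate}
\end{lem}
\begin{proof}
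For (i), factor through the links one at a time. For (ii), it suffices to consider one step. At a forward step, $t_{i-1}\ten1_M$ is cartesian or opcartesian if $t_{i-1}$ is. The opcartesian case then follows by composition and cancellation, and the cartesian case is~\eqref{eq:bc} for the square formed by $x\ten1$ and $1\ten f$. At a backward step, the cartesian case follows by composition and cancellation, and the opcartesian case is~\eqref{eq:bc} for the square formed by $1\ten g$ and $x\ten1$.
\end{proof}

In particular, two runs of $w$ with the same context and input are canonically isomorphic.

\begin{defn}
Let $w\colon A\hto B$ and $w'\colon A'\hto B'$ be words. A \textbf{2-cell} $\alpha\colon w\Rightarrow w'$ with frames $f\colon A\to A'$ and $g\colon B\to B'$ is a rule of the following kind. To runs $r$ of $w$ and $r'$ of $w'$, an arrow $x$ between their contexts, and an arrow $u\colon r\inn\to r'\inn$ over $x\ten f$, it assigns an arrow $\alpha(u)\colon r\out\to r'\out$ over $x\ten g$. We require that
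\begin{itemize}
\item[(N)] $\alpha(t'\inn\,u\,t\inn)=t'\out\,\alpha(u)\,t\out$ for all maps of runs $t$ into $r$ and $t'$ out of $r'$;
\item[(L)] $\alpha(P\ten u)=P\ten\alpha(u)$, on the runs $P\ten r$ and $P\ten r'$, for all $P\in\sA$.
\end{itemize}
\end{defn}

The notation $\alpha(u)$ leaves $r$, $r'$ and $x$ implicit. By (N), it is enough to specify $\alpha$ on one run for each context and input. Moreover, $\alpha$ is determined by its values on one opcartesian arrow over $1\ten f$ out of each input. By Lemma~\ref{lem:runs}(i), a ladder $\theta$ gives a 2-cell $\lad\theta$, which sends $t\inn$ to $t\out$ for every map of runs $t$ over $(x,\theta)$.

\begin{prop}
The objects and arrows of $\sB$, the words, and the 2-cells form a strict double category $\bbK=\bbK(\Phi)$, and it is a framed bicategory.
\end{prop}
\begin{proof}
Let $\alpha\colon w\Rightarrow w'$ and $\beta\colon w'\Rightarrow w''$ have left frames $f$ and $f'$. Given $u$ over $x\ten f'f$, write $x=x_2x_1$ and $u=u_2u_1$, with $u_1$ over $x_1\ten f$ and $u_2$ over $x_2\ten f'$. Choose a run of $w'$ on the intermediate object, and put
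\[(\beta\alpha)(u)=\beta(u_2)\,\alpha(u_1).\]
One such factorization is $u=\bar uc$, with $c$ opcartesian over $1\ten f$. For any other, $u_1=t\inn c$ for a map of runs $t$ over $x_1$, and $u_2t\inn=\bar u$. Then (N) gives
\[\beta(u_2)\alpha(u_1)=\beta(u_2)\,t\out\,\alpha(c)=\beta(\bar u)\alpha(c),\]
so the choices do not matter. Axioms (N) and (L) for $\beta\alpha$ follow by composing or tensoring a factorization, and associativity follows by factoring $u$ into three. The identity of $w$ is $\lad1$, and $\lad{\theta'}\lad\theta=\lad{\theta'\theta}$.

Horizontal composition of words is concatenation, and $U_A$ is the empty word. A run of $w\odot v$ is a run of $w$ followed by a run of $v$, so we can put
\[(\alpha\odot\beta)(u)=\beta(\alpha(u)),\qquad U_f(u)=u.\]
This is strictly associative and unital. The two sides of the interchange law both send $u_2u_1$ to $\beta'(\alpha'(u_2))\,\beta(\alpha(u_1))$.

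Finally, let $f\colon A\to B$. A run of the step $(I,f)$ is an opcartesian arrow $c$ over $1\ten f$. Let $p_f(u)$ be the factorization of $u$ through the link of the source run, and let $q_f(u)$ be the composite of $u$ with the link of the target run. These are 2-cells, and the equations $p_fq_f=U_f$ and $q_f\odot p_f=1$ are immediate. Thus ${}_fB=(I,f)$. Dually, $B_f=f^-$.
\end{proof}

We next tensor words with objects. For a step from $A$ to $B$ and an object $C$, put
\begin{align*}
C\ten(M,f)&=(M,\,C\ten f),& C\ten g^-&=(C\ten g)^-,\\
(M,f)\ten C&=\big(M,\,(f\ten C)(A\ten\fs_{C,\Phi M})\big),& g^-\ten C&=(g\ten C)^-.
\end{align*}
Extended step by step, these operations form a strictly associative and unital two-sided action on words. The symmetries $\fs_{A_i,C}$ form an invertible ladder, and so give a 2-cell $\sigma\colon w\ten C\Rightarrow C\ten w$.

A run of $C\ten w$ in context $X$ is the same thing as a run of $w$ in context $X\ten C$. So for $h\colon C\to C'$ and a 2-cell $\alpha$, we can define the \textbf{whiskerings}
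\[(h\ten\alpha)(u)=\alpha(u),\qquad\alpha\ten h=\sigma^{-1}(h\ten\alpha)\,\sigma,\]
where in the first formula $\alpha$ is evaluated with context arrow $x\ten h$.

\begin{lem}\label{lem:whisker}
Both whiskerings are functorial in $(h,\alpha)$ and preserve $\odot$ and $U$. Together they form a strictly associative and unital two-sided action of $\sB$ on $\bbK_1$. Moreover, $h\ten\lad\theta=\lad{h\ten\theta}$ and $\lad\theta\ten h=\lad{\theta\ten h}$.
\end{lem}
\begin{proof}
Everything that involves only left whiskering is immediate. Right whiskering inherits the first assertion by conjugation, and the formula for $\lad\theta\ten h$ follows from the naturality of $\fs$.

By definition, $(\alpha\ten h)\ten k$ and $\alpha\ten(h\ten k)$ are obtained from $k\ten h\ten\alpha$ and $h\ten k\ten\alpha$, respectively, by conjugating with ladders of symmetries. The last two 2-cells are conjugate under $\fs\ten1=\lad{\fs\ten1}$, by the functoriality of left whiskering. The ladders match by coherence for the symmetry of $\sB$, so $(\alpha\ten h)\ten k=\alpha\ten(h\ten k)$. The same argument gives $(k\ten\alpha)\ten h=k\ten(\alpha\ten h)$.
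\end{proof}

\section{Grids and coherence}\label{sec:grids}

To tensor two words, we perform one and then the other. We now show that the order does not matter, up to coherent isomorphism. This is where Lemma~\ref{lem:runs}(ii), and hence the BC condition, is used.

\begin{defn}
Let $w\colon A\hto B$ pass through $A_0,\dots,A_m$ and let $v\colon C\hto D$ pass through $C_0,\dots,C_n$. A \textbf{$(w,v)$-grid} in context $X$ consists of objects $N_{ij}$ over $X\ten A_i\ten C_j$, with links making the $j$th row a run of $w\ten C_j$ and the $i$th column a run of $A_i\ten v$. Each elementary square must commute in the following sense.

Write every link as $N\ten M\to N'$, taking $M=I$ for a backward step. In an elementary square, the two row links carry one object $M$ and the two column links carry one object $M'$. Two links leave some corner $N$ and two arrive at the opposite corner $N''$. We require that the composites $N\ten M\ten M'\to N''$ and $N\ten M'\ten M\to N''$ correspond under $1_N\ten\fs$.
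\end{defn}

If $\Gamma$ is a grid, so is $P\ten\Gamma$. We can also \emph{transport} a grid along a permutation of the tensor factors following $X$, by lifting the symmetry to an isomorphism out of each $N_{ij}$. This preserves the commutativity of elementary squares. In particular, it turns a $(w,v)$-grid into a $(v,w)$-grid.

It will help to describe a grid in terms of its columns. The $i$th column is a run $c_i$ of $v$ in context $X\ten A_i$. If the $i$th step of $w$ is $g^-$, the corresponding squares commute exactly when the row links form a map of runs $c_i\to c_{i-1}$ over $1\ten g$. If it is $(M,f)$, precompose the row links with $\fs\colon M\ten N_{i-1,j}\to N_{i-1,j}\ten M$. The squares then commute exactly when these arrows form a map of runs $M\ten c_{i-1}\to c_i$ over
\[\Phi M\ten X\ten A_{i-1}\xrightarrow{\ \fs\ }X\ten A_{i-1}\ten\Phi M\xrightarrow{1\ten f}X\ten A_i.\]
In either case we call this the $i$th \textbf{connecting map}.

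\begin{lem}\label{lem:grid}
Every object over $X\ten A\ten C$ is the corner $N_{00}$ of a $(w,v)$-grid. Given two such grids, every arrow $N_{00}\to N_{00}'$ over $x\ten1\ten1$ extends uniquely to a family which is a map of runs on each row and column.
\end{lem}
\begin{proof}
Choose a run for row $0$, and then a run for each column. By Lemma~\ref{lem:runs}(i), the links of row $0$ extend uniquely to connecting maps. By Lemma~\ref{lem:runs}(ii), their components are opcartesian or cartesian as required, so every row is a run.

Similarly, extend an arrow along row $0$ and then down each column. The result commutes with the connecting maps, since two maps of runs over the same context arrow agree if they agree on inputs.
\end{proof}

The boundary of a grid $\Gamma$ consists of a run $\partial_1\Gamma$ of $(w\ten C)\odot(B\ten v)$ and a run $\partial_2\Gamma$ of $(A\ten v)\odot(w\ten D)$, both from $N_{00}$ to $N_{mn}$. There is a unique globular 2-cell
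\[\gamma_{w,v}\colon(w\ten C)\odot(B\ten v)\Longrightarrow(A\ten v)\odot(w\ten D)\]
which, on $\partial_1\Gamma$ and $\partial_2\Gamma$, sends $1_{N_{00}}$ to $1_{N_{mn}}$ for every $\Gamma$. Indeed, given runs $r,r'$ and $u\colon r\inn\to r'\inn$, choose a grid with corner $r\inn$. Compose the outputs of the maps $r\to\partial_1\Gamma$ and $\partial_2\Gamma\to r'$ which extend $1$ and $u$. Lemma~\ref{lem:grid} shows that this is independent of $\Gamma$ and satisfies (N), and using $P\ten\Gamma$ gives (L). Exchanging $\partial_1$ and $\partial_2$ produces an inverse.

\begin{lem}\label{lem:gamma}
\leavevmode
\begin{enumerate}
\item $\gamma_{w,v}$ is an identity if either word is empty. The 2-cell $\gamma_{w\odot w',v}$ is the pasting of $\gamma_{w,v}$ and $\gamma_{w',v}$, and similarly in the second variable.
\item We have $\gamma_{E\ten w,v}=1_E\ten\gamma_{w,v}$, $\gamma_{w\ten E,v}=\gamma_{w,E\ten v}$ and $\gamma_{w,v\ten E}=\gamma_{w,v}\ten1_E$. The ladders of symmetries conjugate $\gamma_{w,v}$ into $\gamma_{v,w}^{-1}$.
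\item For $\alpha\colon w\Rightarrow w'$ with frames $(f,g)$ and $\beta\colon v\Rightarrow v'$ with frames $(h,k)$,
\[\gamma_{w',v'}\big((\alpha\ten h)\odot(g\ten\beta)\big)=\big((f\ten\beta)\odot(\alpha\ten k)\big)\gamma_{w,v}.\]
\end{enumerate}
\end{lem}
\begin{proof}
For (i), cut a grid in two. In the first two equations of (ii), both sides are defined by the same grids. The other two assertions follow by transporting grids.

For (iii), functoriality reduces us to the cases $\alpha=1$ and $\beta=1$, and by (ii) it suffices to treat $\alpha=1_w$. Take a $(w,v)$-grid $\Gamma$, a $(w,v')$-grid $\Gamma'$, and $u\colon N_{00}\to N_{00}'$ over $x\ten1\ten h$. We evaluate both sides on $u$, using the runs $\partial_1\Gamma$ and $\partial_2\Gamma'$. Extend $u$ along row $0$ to arrows $u_i\colon N_{i0}\to N_{i0}'$ over $x\ten1\ten h$. The left side gives $\beta(u_m)$. The right side gives the last component of the extension of $\beta(u_0)$ along the last rows. So it is enough to show that the arrows $\beta(u_i)$ commute with the links of the last rows.

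Let $t$ and $t'$ be the $i$th connecting maps of $\Gamma$ and $\Gamma'$. At a forward step we have $u_it\inn=t'\inn(M\ten u_{i-1})$, and the two context arrows agree. Then (N) and (L) give
\[\beta(u_i)\,t\out=\beta(u_it\inn)=t'\out\,\beta(M\ten u_{i-1})=t'\out\,\big(M\ten\beta(u_{i-1})\big),\]
as required. At a backward step we have $u_{i-1}t\inn=t'\inn u_i$, and (N) alone suffices.
\end{proof}

Now let $w_1,\dots,w_n$ be words. A \textbf{shuffle} of them is a total order on all their steps which extends the order within each $w_k$. It determines a word, in which each step is tensored with the objects currently occupying the other $n-1$ positions.

Exchanging two consecutive steps from different $w_k$ gives a new shuffle. An instance of $\gamma^{\pm1}$, composed horizontally with identities, is a 2-cell between the associated words; we call it a \textbf{swap}. A permutation of the list $w_1,\dots,w_n$ also gives a new shuffle, together with a ladder of symmetries. We call the resulting 2-cell a \textbf{permutation cell}.

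\begin{lem}\label{lem:coh}
Two formal composites of swaps and permutation cells define the same 2-cell if they have the same source shuffle, the same target shuffle and the same total permutation.
\end{lem}
\begin{proof}
Transport preserves commuting elementary squares, so a permutation cell conjugates a swap into the corresponding swap. Permutation cells compose as permutations do. We may therefore move them all to the end, and are left to compare composites of swaps.

Call a swap \emph{reducing} if it moves a step of $w_k$ ahead of a step of $w_l$ with $k<l$. Every swap is reducing or is the inverse of a reducing one. Reducing swaps decrease the number of inversions, and end at the shuffle which performs $w_1,\dots,w_n$ in turn. We claim that all reducing paths from a given shuffle to this one define the same 2-cell.

By induction on the number of inversions, it suffices to complete any two distinct initial reducing swaps to a commuting diagram of reducing swaps. If they involve disjoint pairs of steps, they commute by the interchange law in $\bbK$. Otherwise they involve consecutive steps $c,b,a$ from three different words, and we must compare the two reducing paths from $cba$ to $abc$. By Lemma~\ref{lem:gamma}(i) and (ii), the resulting hexagon expresses the naturality of $\gamma_{a,-}$ with respect to $\gamma_{b,c}$, which is Lemma~\ref{lem:gamma}(iii).

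This proves the claim. Thus each shuffle has a canonical isomorphism to the final one, and every swap commutes with these isomorphisms. The lemma follows.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:recover}}\label{sec:proofs}

The substantial half of Theorem~\ref{thm:main} is contained in two propositions, in which $\Phi$ is as in \S\ref{sec:words}.

\begin{prop}\label{prop:monoidal}
$\bbK(\Phi)$ is a symmetric monoidal framed bicategory.
\end{prop}
\begin{proof}
On $\bbK_0=\sB$ we use the given structure. For words $w\colon A\hto B$ and $v\colon C\hto D$, and 2-cells as in Lemma~\ref{lem:gamma}(iii), put
\[w\ten v=(w\ten C)\odot(B\ten v),\qquad\alpha\ten\beta=(\alpha\ten h)\odot(g\ten\beta).\]
By Lemma~\ref{lem:whisker}, this makes $\bbK_1$ a strict monoidal category with unit $U_I$, and $L$, $R$ and $U$ are strict monoidal. Define the interchange isomorphism by
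\[\fx=1\odot\gamma_{w',v}^{-1}\odot1\colon(w\ten v)\odot(w'\ten v')\Longrightarrow(w\odot w')\ten(v\odot v'),\]
and the symmetry by
\[w\ten v\overset{\gamma}{\Longrightarrow}(A\ten v)\odot(w\ten D)\overset{\sigma^{-1}\odot\sigma}{\Longrightarrow}(v\ten A)\odot(D\ten w)=v\ten w.\]
The frames of the latter are the symmetries of $\sB$. Both are natural in all 2-cells, by Lemma~\ref{lem:gamma}(iii) and the definition of right whiskering.

The remaining axioms are the hexagon and involution laws in $\bbK_1$, the associativity and unit laws for $\fx$, and the conditions that the associativity, unit and symmetry constraints of $\ten$ be double transformations. Place in each tensor position the horizontal composite of the words occurring there. By Lemmas~\ref{lem:whisker} and~\ref{lem:gamma}(i)--(ii), each axiom then equates two composites of swaps and permutation cells with the same source, target and permutation. So they all hold by Lemma~\ref{lem:coh}.
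\end{proof}

\begin{prop}\label{prop:states}
There is a strong symmetric monoidal equivalence $\ev\colon\St(\bbK(\Phi))\to\Phi$ over $\sB$.
\end{prop}
\begin{proof}
For each word $w\colon I\hto B$, choose a run $r_w$ in context $I$ with input $I$, and let $\ev(w)$ be its output. For a 2-cell $\alpha\colon w\Rightarrow w'$ with left frame $1_I$, put $\ev(\alpha)=\alpha(1_I)$. This is a functor over $\sB$.

For any $N$ over $X$, the run $N\ten r_w$ has input $N$. An arrow $u\colon N\to N'$ extends to the map of runs $u\ten r_w$. On these runs, (N) and (L) therefore give
\begin{equation}\label{eq:ev}
\alpha(u)=u\ten\ev(\alpha).
\end{equation}
Conversely, for any arrow $m\colon\ev(w)\to\ev(w')$, the rule $u\mapsto u\ten m$ satisfies (N) and (L). So $\ev$ is fully faithful. The one-step word $[M]=(M,1_{\Phi M})$ has $\ev[M]\iso M$ over $1_{\Phi M}$. Hence $\ev$ is an equivalence of bifibrations.

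The run $r_w$ followed by $\ev(w)\ten r_v$ is a run of $w\ten v$. Comparing it with $r_{w\ten v}$ gives an isomorphism $\ev(w\ten v)\iso\ev(w)\ten\ev(v)$, which is natural by~\eqref{eq:ev}. Similarly $\ev(U_I)=I$. The associativity and unit axioms hold by the uniqueness in Lemma~\ref{lem:runs}(i).

For the symmetry, write $r_w=(N_i)$ and $r_v=(N_j')$. The objects $N_i\ten N_j'$ form a $(w,v)$-grid, whose links are those of $r_w$ and $r_v$; a forward row link first moves its object $M$ past $N_j'$. The run just used is $\partial_1$ of this grid. The symmetries $N_i\ten N_j'\to N_j'\ten N_i$ transport it to the corresponding $(v,w)$-grid. Thus $\ev$ takes the symmetry of $w\ten v$ to that of $\ev(w)\ten\ev(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:monoidal} and~\ref{prop:states} show that (i) implies (ii). The converse is Shulman's observation in \cite[\S16]{Sh}, which we recall. Given $f\colon A\to B$, $g\colon C\to D$ and a state $M$ over $B\ten C$, form the four states $M\odot(H\ten K)$ with $H\in\{B_f,U_B\}$ and $K\in\{U_C,{}_gD\}$. The cartesian 2-cell $B_f\Rightarrow U_B$ and the opcartesian 2-cell $U_C\Rightarrow{}_gD$ join them into a commuting square. Its horizontal sides are cartesian and its vertical sides are opcartesian, so $\St(\bbD)$ is externally BC.
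\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recover}]
Let $\Phi=\St(\bbD)$. We leave implicit the associativity and unit constraints of $\bbD$, and the equivalence between $\Phi$ and its strictification. A step from $A$ to $B$ determines a 1-cell of $\bbD$ by
\[|(M,f)|=(U_A\ten M)\odot{}_fB,\qquad|g^-|=A_g,\]
and a word $w$ determines the composite $|w|$ of its steps. Since $\ten$ preserves base change objects and has a natural symmetry, there are globular isomorphisms
\begin{equation}\label{eq:whisk}
|C\ten w|\iso U_C\ten|w|,\qquad|w\ten C|\iso|w|\ten U_C.
\end{equation}
Let $\bbW$ be the framed bicategory whose 1-cells are words and whose 2-cells $w\Rightarrow w'$ are the 2-cells $|w|\Rightarrow|w'|$ of $\bbD$. By hypothesis, each $\ep$ is isomorphic to $|e|$ for some word $e$. By~\eqref{eq:name} and~\eqref{eq:whisk}, every 1-cell $A\hto B$ is then isomorphic to one of the form $|(A\ten[K])\odot(e\ten B)|$. So $|{-}|\colon\bbW\to\bbD$ is a framed equivalence.

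We next construct $T\colon\bbW\to\bbK(\Phi)$. For a state $N$ over $X\ten A$ and a 1-cell $H\colon A\hto B$, put $N\cdot H=N\odot(U_X\ten H)$. Likewise put $u\cdot\delta=u\odot(U_x\ten\delta)$ for 2-cells. The interchange of $\bbD$ gives natural isomorphisms
\[(N\cdot H)\cdot H'\iso N\cdot(H\odot H'),\quad
(P\ten N)\cdot H\iso P\ten(N\cdot H),\quad
N\cdot(U_A\ten M)\iso N\ten M.\]
They are compatible with one another by the axioms for $\fx$. Moreover, $N\to N\cdot{}_fB$ is opcartesian and $N\cdot A_g\to N$ is cartesian. Hence, as $w_i$ ranges over the initial segments of $w$, the states $N\cdot|w_i|$ form a run $\rho_w(N)$. This run is functorial in $N$, and the second isomorphism above identifies $\rho_w(P\ten N)$ with $P\ten\rho_w(N)$.

For $\delta\colon|w|\Rightarrow|w'|$, define $T(\delta)(u)=u\cdot\delta$ on these runs. The functoriality of $\cdot$ gives (N) and shows that $T$ preserves vertical composition and identities. The naturality of the second isomorphism gives (L), and that of the first shows that $T$ preserves $\odot$. Horizontal units are clearly preserved. Thus $T$ is a strong framed functor which is the identity on vertical categories and on words.

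It remains to show that $T$ is bijective on globular 2-cells between words $w,w'\colon A\hto B$. By~\eqref{eq:whisk}, the isomorphisms~\eqref{eq:tri} give the same kind of isomorphisms for the words $[\eta]$ and $e$ in $\bbW$. Applying $T$, we see that these words make $A^*$ a dual of $A$ in $\bbK(\Phi)$. So by~\eqref{eq:name} in $\bbK(\Phi)$ and Proposition~\ref{prop:states}, the assignment $\alpha\mapsto\alpha(1_\eta)$, computed in context $A^*$, is a bijection from globular 2-cells $w\Rightarrow w'$ to globular 2-cells $\eta\cdot|w|\Rightarrow\eta\cdot|w'|$ of $\bbD$. Its composite with $T$ is $\delta\mapsto1_\eta\cdot\delta$, which is a bijection by~\eqref{eq:name} in $\bbD$. Hence $T$ is a framed equivalence.
\end{proof}

\appendix
\section{Relation to other work}

Ponto and Shulman \cite{PS} work with the projection formulas and a short list of BC squares over a cartesian base. Our external BC condition is the one they call commutativity with reindexing. Martin \cite{Martin} gives a string-diagrammatic account of $\Fr$. The sufficiency half of Theorem~\ref{thm:cart} should be regarded as known from \cite{Sh,PS}.

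When the fibers are also cartesian, Lawler \cite{Lawler} identifies regular fibrations with certain cartesian equipments. Nasu \cite{Nasu} proves that the virtual double category of relations in such a fibration is a cartesian equipment exactly when the fibration is elementary existential, and that the equipments so obtained are those satisfying the Frobenius axiom. This is the closest precedent for Theorem~\ref{thm:cart}. Our statement allows arbitrary monoidal fibers, and assumes neither a universal property for the units nor any compatibility with products. Siqueira \cite{Siq} represents regular hyperdoctrines as monoidal double functors out of spans, which is a different relationship from the one in Theorem~\ref{thm:main}.

The failure of the projection formula for presheaves goes back to Lawvere \cite{Lawvere}, and Example~\ref{eg:posets} is a finite version of it. Melli\`es and Zeilberger \cite{MZ} study presheaves bifibrationally, with opposite categories playing the role of duals. Groth, Ponto and Shulman \cite{GPS} build a bicategory from a monoidal derivator by computing coends over twisted arrow categories. That is an earlier use of an evaluation given by base change along a span other than $A\times A\leftarrow A\to1$.

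Words without external products are the zigzags used by Dawson, Par\'e and Pronk \cite{DPP}, and by Clarke, Scherer and Zeilberger \cite{CSZ}, to adjoin adjoints freely. Our 2-cells are not free, but are defined by their action on $\Phi$, in the spirit of the Eilenberg--Watts theorem. Using runs in place of chosen functors follows Makkai's anafunctors \cite{Makkai}. Presenting a tensor product by whiskerings and an interchanger is the method of Gray monoids \cite{DS}, and the proof of Lemma~\ref{lem:coh} is the standard confluence argument for the braid relations.

\begin{thebibliography}{99}

\bibitem{CSZ} B.~Clarke, G.~Scherer and N.~Zeilberger, \emph{The free bifibration on a functor}, arXiv:2511.07314.

\bibitem{DPP} R.~Dawson, R.~Par\'e and D.~Pronk, \emph{Adjoining adjoints}, Adv. Math. \textbf{178} (2003), 99--140.

\bibitem{DS} B.~Day and R.~Street, \emph{Monoidal bicategories and Hopf algebroids}, Adv. Math. \textbf{129} (1997), 99--157.

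\bibitem{GPS} M.~Groth, K.~Ponto and M.~Shulman, \emph{The additivity of traces in monoidal derivators}, J. K-Theory \textbf{14} (2014), 422--494.

\bibitem{Lawler} F.~Lawler, \emph{Fibrations of predicates and bicategories of relations}, Ph.D. thesis, Trinity College Dublin, arXiv:1502.08017.

\bibitem{Lawvere} F.~W. Lawvere, \emph{Equality in hyperdoctrines and comprehension schema as an adjoint functor}, Proc. Sympos. Pure Math. \textbf{17}, Amer. Math. Soc., 1970, 1--14.

\bibitem{Makkai} M.~Makkai, \emph{Avoiding the axiom of choice in general category theory}, J. Pure Appl. Algebra \textbf{108} (1996), 109--173.

\bibitem{Martin} J.~P. Martin, \emph{A diagrammatic approach to constructing fibrant double categories}, Ph.D. thesis, University of Sheffield, 2023.

\bibitem{MZ} P.-A. Melli\`es and N.~Zeilberger, \emph{A bifibrational reconstruction of Lawvere's presheaf hyperdoctrine}, arXiv:1601.06098.

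\bibitem{Nasu} H.~Nasu, \emph{Virtual double categories of relations relative to fibrations}, arXiv:2501.17869.

\bibitem{PS} K.~Ponto and M.~Shulman, \emph{Duality and traces for indexed monoidal categories}, Theory Appl. Categ. \textbf{26} (2012), 582--659.

\bibitem{Sh} M.~Shulman, \emph{Framed bicategories and monoidal fibrations}, Theory Appl. Categ. \textbf{20} (2008), 650--738; arXiv:0706.1286. Theorem numbers refer to the journal version.

\bibitem{Siq} J.~Siqueira, \emph{Double-functorial representation of regular hyperdoctrines}, arXiv:2508.06637.

\end{thebibliography}

\end{document}
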